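\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\icomp}{\mathtt{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\extr}{\mathrm{extr}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title[A short proof of exact $L_2$ discrepancy formulas]{A short proof of the exact $L_2$ discrepancy formulas for Hammersley point sets and rational lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the exact formulas of Hinrichs, Kritzinger and Pillichshammer for the extreme and periodic $L_2$ discrepancy of the Hammersley point set and of rational lattices. The accompanying formulas for the standard $L_2$ discrepancy are proved as well.

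For a point set given by a permutation, the extreme and periodic $L_2$ discrepancies are both expressed through one variance $V$ of the local discrepancy on the grid. For the Hammersley set with $2^m$ points, a halving recursion and the symmetry about the diagonal give $V=m/64$. For a lattice, $V$ is read off from two finite geometric sums.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with three $L_2$ discrepancies of the Hammersley point set and of rational lattices. We begin with the definitions.

Let $\cP$ consist of $N$ points in $[0,1)^2$. Write $A(B,\cP)$ for the number of these points in a measurable set $B$, and $\lambda(B)$ for the area of $B$. The {\it local discrepancy} and its anchored version are
$$\Delta(B):=A(B,\cP)-N\lambda(B)\quad\mbox{and}\quad D(x,y):=\Delta([0,x)\times[0,y)).$$
For $x_1,x_2\in[0,1]$, the periodic interval $I(x_1,x_2)$ is $[x_1,x_2)$ if $x_1\le x_2$, and $[0,x_2)\cup[x_1,1)$ otherwise. From now on $B=I(x_1,x_2)\times I(y_1,y_2)$. The {\it standard}, {\it extreme} and {\it periodic $L_2$ discrepancies} are given by
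\begin{align*}
(L_{2,N}(\cP))^2&:=\int_{[0,1]^2}D(x,y)^2\rd x\rd y,\\
(L_{2,N}^{\extr}(\cP))^2&:=\int_{[0,1]^4,\ x_1\le x_2,\ y_1\le y_2}\Delta(B)^2\rd x_1\rd x_2\rd y_1\rd y_2,\\
(L_{2,N}^{\per}(\cP))^2&:=\int_{[0,1]^4}\Delta(B)^2\rd x_1\rd x_2\rd y_1\rd y_2.
\end{align*}

The main results of Hinrichs, Kritzinger and Pillichshammer \cite[Theorems~8 and~10]{HKP} give all three quantities exactly for both families of point sets. The formulas for the standard discrepancy were known before; see Halton and Zaremba \cite{HZ} and Bilyk, Temlyakov and Yu \cite{BTY}. For the Hammersley set, the proof in \cite{HKP} expands Warnock-type formulas into ten sums over points and pairs of points, and evaluates most of them digit by digit. For lattices it uses two separate computations with infinite Fourier series.

Later work offers a second route for the Hammersley set. Kritzinger and Pillichshammer \cite{KP} expressed the extreme discrepancy through the Haar coefficients of $D$. These are known exactly for a class of digital nets from \cite{Kri}, where thirteen ranges of indices are distinguished. The periodic discrepancy then follows from an identity for permutation sets, which Nagel \cite{Nag} derived from a general polynomial identity for energies.

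Closest to our argument is the treatment of the standard discrepancy of Hammersley sets in \cite{Pil,FP,FPPS}. There the arguments of $D$ are rounded up to the grid, and $D$ is expanded digitwise, following Faure \cite{Fau} or Larcher and Pillichshammer \cite{LP}. We borrow both ideas and prove what we need of them. What we add is that, for unanchored rectangles, the rounding error is orthogonal to the rounded discrepancy. Both unanchored discrepancies are therefore determined by a single number $V$, which takes only a few lines to evaluate for either family.

This reduction is carried out in Section~\ref{sec:perm}. The exact formulas (Theorems~\ref{thmH} and~\ref{thmL}) are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:H}--\ref{sec:L}. The proofs do not rely on any earlier result about discrepancy.

\section{General results about the $L_2$ discrepancies of permutation sets}\label{sec:perm}

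We regard $x,y,x_1,x_2,y_1,y_2$ as independent random variables, uniformly distributed on $(0,1]$. The symbols $\EE_x$ and $\EE_y$ denote integration over one variable only. For a bounded measurable $f:[0,1]^2\to\mathbb{R}$ put
$$f^\circ:=f-\EE_xf-\EE_yf+\EE f,\qquad V(f):=\EE[(f^\circ)^2]$$
and
$$\Box f:=f(x_2,y_2)-f(x_1,y_2)-f(x_2,y_1)+f(x_1,y_1).$$
The first lemma is the classical analysis of variance in two variables (cf.~\cite{Hoe}).

\begin{lem}\label{anova}
We have
\begin{align}
\EE[f^2]&=(\EE f)^2+\Var(\EE_yf)+\Var(\EE_xf)+V(f),\label{a1}\\
\EE[(f-\EE_xf)^2]&=\Var(\EE_yf)+V(f),\label{a2}\\
\EE[(\Box f)^2]&=4V(f).\label{a3}
\end{align}
\end{lem}

\begin{proof}
Since $\EE_xf^\circ=\EE_yf^\circ=0$, the four summands in
$$f=\EE f+(\EE_xf-\EE f)+(\EE_yf-\EE f)+f^\circ$$
are orthogonal. This gives \eqref{a1} and \eqref{a2}. The operator $\Box$ annihilates the first three summands. Any two of the four terms of $\Box f^\circ$ are orthogonal, because one of them contains a variable which the other does not. This gives \eqref{a3}.
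\end{proof}

Following \cite{Nag}, we call $\cP$ a {\it permutation set} if
$$\cP=\{(k/N,\sigma(k)/N)\ :\ k=0,1,\ldots,N-1\}$$
for a permutation $\sigma$ of $\{0,1,\ldots,N-1\}$. Let $\bar x:=\lceil Nx\rceil/N$. Then $\bar x$ is uniform on $\{1/N,2/N,\ldots,1\}$, so that
\begin{equation}\label{xbar}
\EE\bar x=\frac12+\frac1{2N}\quad\mbox{and}\quad\Var\bar x=\frac{1-N^{-2}}{12}.
\end{equation}
Moreover, $N(\bar x-x)$ is uniform on $[0,1)$ and independent of $\bar x$. We define
$$F(x,y):=D(\bar x,\bar y),\qquad g(x):=\EE_yF+\frac{\bar x}2,\qquad h(y):=\EE_xF+\frac{\bar y}2,$$
and abbreviate $V:=V(F)$.

\begin{prop}\label{red}
Every permutation set $\cP$ with $N$ points satisfies
\begin{align}
(L_{2,N}(\cP))^2&=V+\left(\EE g+\frac14\right)^2+\Var g+\Var h+\frac1{18}-\frac1{144N^2},\label{std}\\
(L_{2,N}^{\extr}(\cP))^2&=V+\frac1{72}-\frac1{144N^2},\label{ext}\\
(L_{2,N}^{\per}(\cP))^2&=4V+\frac19+\frac1{36N^2}.\label{per}
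\end{align}
\end{prop}

\begin{proof}
The function $(\Box D)^2$ equals $\Delta(B)^2$ when $x_1\le x_2$ and $y_1\le y_2$, and it is invariant under each of the exchanges $x_1\leftrightarrow x_2$ and $y_1\leftrightarrow y_2$. Hence, by \eqref{a3},
\begin{equation}\label{extV}
(L_{2,N}^{\extr}(\cP))^2=\tfrac14\,\EE[(\Box D)^2]=V(D).
\end{equation}

We treat the extreme case ($\theta=0$) and the periodic case ($\theta=1$) together. Put
$$a:=x_2-x_1+\theta\,\mathbf 1_{x_1>x_2},\qquad\bar a:=\bar x_2-\bar x_1+\theta\,\mathbf 1_{x_1>x_2},$$
define $b,\bar b$ in the same way from $y_1,y_2$, and let $R_\theta:=N(\bar a\bar b-ab)$. We claim that
\begin{equation}\label{split}
\Box D=\Box F+R_0\quad\mbox{and}\quad\Delta(B)=\Box F+R_1.
\end{equation}
Rounding $x$ and $y$ up does not change which points of $\cP$ lie in $[0,x)\times[0,y)$. Thus
\begin{equation}\label{round}
D(x,y)=F(x,y)+N(\bar x\bar y-xy),
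\end{equation}
which gives the first identity. For the second, let the measure $\nu$ put mass $1/N$ on each point of $\{0,1/N,\ldots,(N-1)/N\}^2$. The signed measure $A(\cdot,\cP)-\nu$ takes the value $F(x,y)$ on $[0,x)\times[0,y)$. Both of its marginals vanish, since $\cP$ is a permutation set. On $[0,1)$ we have
$$\mathbf 1_{I(x_1,x_2)}=\mathbf 1_{[0,x_2)}-\mathbf 1_{[0,x_1)}+\mathbf 1_{x_1>x_2},$$
where the last term is a constant function. Hence $A(B,\cP)-\nu(B)=\Box F$. The same formula gives $\nu(B)=N\bar a\bar b$ and $\lambda(B)=ab$ with $\theta=1$. This proves \eqref{split}.

Next, $\Box F$ and $R_\theta$ are orthogonal. To see this, condition on $\bar x_1,\bar x_2,\bar y_1,\bar y_2$, which fixes $\Box F$. If $\bar x_1=\bar x_2$ or $\bar y_1=\bar y_2$, then $\Box F=0$. Otherwise $\bar a$ and $\bar b$ are fixed, and $a,b$ are independent with means $\bar a,\bar b$, so $R_\theta$ has conditional mean zero. Consequently
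\begin{equation}\label{pyth}
4(L_{2,N}^{\extr}(\cP))^2=4V+\EE[R_0^2],\qquad(L_{2,N}^{\per}(\cP))^2=4V+\EE[R_1^2].
\end{equation}

As $(b,\bar b)$ is an independent copy of $(a,\bar a)$, we have
$$\EE[R_\theta^2]=N^2\left(\EE[\bar a^2]^2-2\,\EE[a\bar a]^2+\EE[a^2]^2\right).$$
The difference $\delta:=\bar a-a=(\bar x_2-x_2)-(\bar x_1-x_1)$ has mean $0$ and variance $1/(6N^2)$.
\begin{itemize}
\item If $\theta=0$, then $\EE[a^2]=\frac16$ and $\delta$ is independent of $\bar a$. So $\EE[a\bar a]=\EE[\bar a^2]=\frac16-\frac1{6N^2}$, and $\EE[R_0^2]=\frac1{18}-\frac1{36N^2}$.
\item If $\theta=1$, then $a$ is the fractional part of $x_2-x_1$. It is uniform on $[0,1)$ and independent of each of $x_1,x_2$ separately, whence $\EE[a\delta]=0$. So $\EE[a\bar a]=\EE[a^2]=\frac13$ and $\EE[\bar a^2]=\frac13+\frac1{6N^2}$, and $\EE[R_1^2]=\frac19+\frac1{36N^2}$.
\end{itemize}
Now \eqref{pyth} yields \eqref{ext} and \eqref{per}.

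Finally, \eqref{round} and \eqref{xbar} give $\EE_yD=g(x)+\frac N2(\bar x-x)$. The two summands are independent, because $g$ depends only on $\bar x$. Therefore $\EE D=\EE g+\frac14$ and $\Var(\EE_yD)=\Var g+\frac1{48}$. Likewise $\Var(\EE_xD)=\Var h+\frac1{48}$. We obtain \eqref{std} from \eqref{a1} with $f=D$, taking $V(D)$ from \eqref{extV} and \eqref{ext}.
\end{proof}

\begin{rem}\rm
Equation \eqref{extV} is a basis-free form of the Haar representation in \cite{KP}. Eliminating $V$ from \eqref{ext} and \eqref{per} gives
$$(L_{2,N}^{\per}(\cP))^2=4(L_{2,N}^{\extr}(\cP))^2+\frac1{18}+\frac1{18N^2}.$$
This relation was noticed in \cite{HKP} for the two families below, and first proved for all permutation sets in \cite{Nag}.
\end{rem}

\section{Exact discrepancy formulas}\label{sec:main}

We now state the two theorems. Both concern permutation sets.

\medskip
\paragraph{Hammersley point set.} For $k=\sum_{i\ge0}\kappa_i2^i$ with digits $\kappa_i\in\{0,1\}$ let $\varphi_2(k):=\sum_{i\ge0}\kappa_i2^{-i-1}$. The Hammersley point set is
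$$\cH_m:=\{(k/2^m,\varphi_2(k))\ :\ k=0,1,\ldots,2^m-1\}.$$
The underlying permutation reverses $m$ binary digits. It is an involution, so $\cH_m$ is invariant under exchange of the coordinates.

\begin{thm}[{\cite[Theorem~8]{HKP}}]\label{thmH}
For all $m\in\NN$,
\begin{align*}
(L_{2,2^m}(\cH_m))^2&=\frac{m^2}{64}+\frac{29m}{192}+\frac38-\frac m{2^{m+4}}+\frac1{2^{m+2}}-\frac1{9\cdot2^{2m+3}},\\
(L_{2,2^m}^{\extr}(\cH_m))^2&=\frac m{64}+\frac1{72}-\frac1{9\cdot4^{m+2}},\\
(L_{2,2^m}^{\per}(\cH_m))^2&=\frac m{16}+\frac19+\frac1{9\cdot4^{m+1}}.
\end{align*}
\end{thm}

The proof is given in Section~\ref{sec:H}. For the first formula it is essentially a rearrangement of the argument in \cite{Pil,FP}. The saving lies in the other two, which need no evaluation of sums over the points.

\medskip
\paragraph{Rational lattices.} For $N\in\NN$ and $p\in\ZZ$ with $\gcd(p,N)=1$ let
$$\cL(p,N):=\{(k/N,\{kp/N\})\ :\ k=0,1,\ldots,N-1\},$$
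where $\{t\}$ is the fractional part of $t$. The lattices $\cL_n(\alpha)$ of \cite{HKP} arise when $p/N$ is the $n$th convergent $p_n/q_n$ of an irrational number $\alpha$. With $\rho(t):=\frac12-\{t\}$, define the Dedekind sum
$$\cD(p,N):=\sum_{k=1}^{N-1}\rho\left(\frac kN\right)\rho\left(\frac{kp}N\right).$$

\begin{thm}[{\cite[Theorem~10]{HKP}}]\label{thmL}
For $\cL=\cL(p,N)$,
\begin{align*}
(L_{2,N}(\cL))^2&=\frac1{16N^2}\sum_{r=1}^{N-1}\frac{1+2\cos^2(\frac{\pi rp}N)}{\sin^2(\frac{\pi r}N)\sin^2(\frac{\pi rp}N)}+\left(\cD(p,N)+\frac34\right)^2\\
&\qquad+\frac1{18}-\frac1{144N^2},\\
(L_{2,N}^{\extr}(\cL))^2&=\frac1{16N^2}\sum_{r=1}^{N-1}\frac1{\sin^2(\frac{\pi r}N)\sin^2(\frac{\pi rp}N)}+\frac1{72}-\frac1{144N^2},\\
(L_{2,N}^{\per}(\cL))^2&=\frac1{4N^2}\sum_{r=1}^{N-1}\frac1{\sin^2(\frac{\pi r}N)\sin^2(\frac{\pi rp}N)}+\frac19+\frac1{36N^2}.
\end{align*}
\end{thm}

In \cite{HKP} the first of these formulas is quoted from the literature. We prove all three in Section~\ref{sec:L}.

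\section{The proof of Theorem~\ref{thmH}}\label{sec:H}

Let $N=2^m$, and let $\|t\|$ denote the distance from $t$ to the nearest integer. For $\cH_m$ we have $F(x,y)=d(N\bar x,\bar y)$, where
$$d(n,z):=|\{0\le k<n\ :\ \varphi_2(k)<z\}|-nz.$$
The next lemma is a weak form of the digit expansions in \cite{Fau,LP}. It records only which values occur, and how often.

\begin{lem}\label{subset}
Let $m\ge0$ and $z\in2^{-m}\ZZ\cap[0,1]$. Counted with multiplicity, the numbers $d(n,z)$ for $n=1,\ldots,2^m$ are the sums
$$\sum_{r=0}^{m-1}\varepsilon_r\|2^rz\|,\qquad(\varepsilon_0,\ldots,\varepsilon_{m-1})\in\{0,1\}^m.$$
\end{lem}

The short induction which proves it is given in Section~\ref{sec:lem}.

\begin{proof}[Proof of Theorem~\ref{thmH}]
Put $\tau_r:=\|2^r\bar y\|$ for $0\le r<m$. By Lemma~\ref{subset}, for fixed $y$ the variable $F(x,y)$ is distributed as $\sum_r\varepsilon_r\tau_r$ with independent fair bits $\varepsilon_r$. Hence
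\begin{equation}\label{cond}
\EE_xF=\frac12\sum_{r=0}^{m-1}\tau_r\quad\mbox{and}\quad\EE_x[(F-\EE_xF)^2]=\frac14\sum_{r=0}^{m-1}\tau_r^2.
\end{equation}
Adding $2^{-r-1}$ to $\bar y$ preserves its distribution modulo one. This shift turns $\tau_r$ into $\frac12-\tau_r$ and fixes $\tau_s$ for $s>r$. Thus the $\tau_r$ have mean $\frac14$ and are pairwise uncorrelated. Since $F(x,y)=F(y,x)$, it follows that
\begin{equation}\label{marg}
\EE F=\frac m8\quad\mbox{and}\quad\Var(\EE_yF)=\Var(\EE_xF)=\frac14\sum_{r=0}^{m-1}\Var\tau_r.
\end{equation}
Now \eqref{a2}, \eqref{cond} and \eqref{marg} give
$$V=\frac14\sum_{r=0}^{m-1}\left(\EE[\tau_r^2]-\Var\tau_r\right)=\frac14\sum_{r=0}^{m-1}(\EE\tau_r)^2=\frac m{64}.$$
By \eqref{ext} and \eqref{per}, this proves the extreme and the periodic formula.

For the standard discrepancy we also need the mean and variance of $g=h$. Modulo one, $2^r\bar y$ is uniform on the multiples of $1/M$, where $M=2^{m-r}$ is even. So
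$$\Var\tau_r=\frac1{M^3}\Bigg(2\sum_{k=1}^{M/2}k^2-\frac{M^2}4\Bigg)-\frac1{16}=\frac1{48}+\frac1{6M^2},$$
and \eqref{marg} becomes $\Var(\EE_xF)=\frac m{192}+\frac1{72}(1-N^{-2})$. The function $z\mapsto\sum_r\|2^rz\|$ is invariant under $z\mapsto1-z$ and vanishes at $0$ and $1$. Hence $\EE[\bar y\,\EE_xF]=\frac12\EE F$, and \eqref{xbar} gives $\Cov(\EE_xF,\bar y)=-\frac m{16N}$. For $h=\EE_xF+\bar y/2$ we conclude that
$$\EE h=\frac m8+\frac14+\frac1{4N}\quad\mbox{and}\quad\Var h=\frac m{192}-\frac m{16N}+\frac{5(1-N^{-2})}{144}.$$
Therefore, by \eqref{std},
\begin{align*}
(L_{2,N}(\cH_m))^2&=\frac m{64}+\left(\frac m8+\frac12+\frac1{4N}\right)^2+2\Var h+\frac1{18}-\frac1{144N^2}\\
&=\frac{m^2}{64}+\frac{29m}{192}+\frac38-\frac m{16N}+\frac1{4N}-\frac1{72N^2}.\qedhere
\end{align*}
\end{proof}

\section{The proof of Lemma~\ref{subset}}\label{sec:lem}

We use induction on $m$. For $m=0$ the claim is that $d(1,0)=d(1,1)=0$, which is clear. Let $m\ge1$, and let $\varepsilon\in\{0,1\}$ be the parity of $n$. Note that $\varphi_2(2k)=\frac12\varphi_2(k)$ and $\varphi_2(2k+1)=\frac12+\frac12\varphi_2(k)$.

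If $z\le\frac12$, write $n=2n'-\varepsilon$ and $z'=2z$. Only the $n'$ even indices below $n$ can be counted in $d(n,z)$, and so
$$d(n,z)=d(n',z')+n'z'-nz=d(n',z')+\varepsilon z.$$
If $z>\frac12$, write $n=2n'+\varepsilon$ and $z'=2z-1$. All $n'+\varepsilon$ even indices below $n$ are counted, together with $d(n',z')+n'z'$ of the $n'$ odd ones, and so
$$d(n,z)=n'+\varepsilon+d(n',z')+n'z'-nz=d(n',z')+\varepsilon(1-z).$$

In both cases $d(n,z)=\varepsilon\|z\|+d(n',z')$, where $z'\in2^{-(m-1)}\ZZ\cap[0,1]$ and $\|2^rz'\|=\|2^{r+1}z\|$ for $r\ge0$. As $n$ runs through the elements of $\{1,\ldots,2^m\}$ of parity $\varepsilon$, the number $n'$ runs through either $1,\ldots,2^{m-1}$ or $0,\ldots,2^{m-1}-1$. Both ranges give the same values, because $\cH_{m-1}$ is a permutation set and hence $d(2^{m-1},z')=0=d(0,z')$. The induction hypothesis for $z'$ completes the proof.\qed

\section{The proof of Theorem~\ref{thmL}}\label{sec:L}

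We use a finite counterpart of the Fourier expansions in \cite{BTY,HKP}. Let $\omega:=\exp(2\pi\icomp/N)$ with $\icomp=\sqrt{-1}$, and put $u:=N\bar x$ and $v:=N\bar y$. The variables $u,v$ are independent and uniform on $\{1,\ldots,N\}$.

\begin{proof}[Proof of Theorem~\ref{thmL}]
The indicator of the congruence $l\equiv kp\pmod N$ is $\frac1N\sum_{r=0}^{N-1}\omega^{r(l-kp)}$. We sum it over $0\le k<u$ and $0\le l<v$. The term $r=0$ contributes $uv/N=N\bar x\bar y$, and every other term is a product of two geometric sums. Thus
$$F=\sum_{r=1}^{N-1}c_r(1-\omega^{-rpu})(1-\omega^{rv}),\qquad c_r:=\frac1{N(1-\omega^{-rp})(1-\omega^r)}.$$
The functions $\omega^{rv}$, $1\le r<N$, are orthonormal and have mean zero. Since $\gcd(p,N)=1$, the same holds for the functions $\omega^{-rpu}$. Hence $\EE_yF=\sum_rc_r(1-\omega^{-rpu})$ and $F^\circ=\sum_rc_r\omega^{-rpu}\omega^{rv}$, and
\begin{equation}\label{VL}
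V=\Var(\EE_yF)=\sum_{r=1}^{N-1}|c_r|^2=\frac1{16N^2}\sum_{r=1}^{N-1}\frac1{\sin^2(\frac{\pi r}N)\sin^2(\frac{\pi rp}N)}.
\end{equation}
By \eqref{ext} and \eqref{per}, this proves the extreme and the periodic formula.

We turn to the standard discrepancy. For fixed $x$, a point with index $k<u$ lies in $[0,x)\times[0,y)$ with probability $1-\{kp/N\}$. With \eqref{xbar} this gives
$$g(x)=\sum_{k=0}^{u-1}\left(1-\left\{\frac{kp}N\right\}\right)-u\,\EE\bar y+\frac u{2N}=\sum_{k=0}^{u-1}\rho\left(\frac{kp}N\right).$$
For $1\le k<N$, the term $\rho(kp/N)$ changes sign under $k\mapsto N-k$. This has two consequences. First,
$$\EE g=\frac12+\sum_{k=1}^{N-1}\left(1-\frac kN\right)\rho\left(\frac{kp}N\right)=\frac12+\cD(p,N).$$
Second, $\sum_{k=u}^{N-u}\rho(kp/N)=0$ for $1\le u\le N/2$, so $g$ is invariant under $u\mapsto N+1-u$. This reflection changes the sign of $\bar x-\EE\bar x$. Hence $g$ and $\bar x$ are uncorrelated, and \eqref{VL} and \eqref{xbar} yield
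$$V=\Var\left(g-\frac{\bar x}2\right)=\Var g+\frac{1-N^{-2}}{48}.$$
Exchanging the coordinates turns $\cL(p,N)$ into $\cL(p',N)$ with $pp'\equiv1\pmod N$. It preserves $V$ and exchanges $g$ with $h$, so the last identity also holds for $h$. Now \eqref{std} reads
$$(L_{2,N}(\cL))^2=3V-\frac{1-N^{-2}}{24}+\left(\cD(p,N)+\frac34\right)^2+\frac1{18}-\frac1{144N^2}.$$
This is the asserted formula, by \eqref{VL}, the relation $1+2\cos^2t=3-2\sin^2t$ and the classical identity
$$\sum_{r=1}^{N-1}\frac1{4\sin^2(\frac{\pi r}N)}=\frac{N^2-1}{12}.$$
The latter is Parseval's identity for $\Var u$, because $\EE[u\,\omega^{ru}]=\omega^r/(\omega^r-1)$ for $1\le r<N$.
\end{proof}

\end{document}
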